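\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\CalB}{\mathcal{B}}
\newcommand{\CalE}{\mathcal{E}}
\newcommand{\CalJ}{\mathcal{J}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalM}{\mathcal{M}}
\newcommand{\CalU}{\mathcal{U}}
\newcommand{\vKap}{\vec{\kappa}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{(#1,#2)_{L^2}}

\title[A short proof for the length-preserving elastic flow]{A short proof of existence and convergence for the length-preserving elastic flow of clamped curves}
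\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rupp and Spener proved that the length-preserving elastic flow of clamped curves exists for every initial curve in the energy space, is smooth for positive times and converges to an elastica. We give a short and self-contained proof. We solve the flow in arc-length parametrization, where it is a compact perturbation of the clamped biharmonic heat equation. Long time existence then follows from the energy identity, and convergence from the {\L}ojasiewicz inequality for a polynomial of degree four.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $I\defeq[0,1]$ and $d\geq 2$. The \emph{elastic energy} and the \emph{length} of an immersion $f\colon I\to\R^d$ are
\[
\CalE(f)\defeq\frac12\int_I\abs{\vKap}^2\diff s,\qquad \CalL(f)\defeq\int_I\diff s,
\]
where $\diff s=\abs{\partial_xf}\diff x$, $\partial_s=\abs{\partial_xf}^{-1}\partial_x$ and $\vKap=\partial_s^2f$. Writing $\nabla_s$ for the normal part of $\partial_s$, we put
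\begin{equation}\label{eq:lambda}
\nabla\CalE(f)\defeq\nabla_s^2\vKap+\frac12\abs{\vKap}^2\vKap,\qquad
\lambda(f)\defeq\frac{\int_I\langle\nabla\CalE(f),\vKap\rangle\diff s}{\int_I\abs{\vKap}^2\diff s}.
\end{equation}
The \emph{length-preserving elastic flow} with \emph{clamped} ends is the problem
\begin{equation}\label{eq:EF}
\left\{\begin{array}{rll}
\partial_tf&=-\nabla\CalE(f)+\lambda(f)\vKap+\theta\,\partial_sf&\text{ on }(0,T)\times I,\\
f(0,\cdot)&=f_0&\text{ on }I,\\
f(t,y)&=p_y,\quad\partial_sf(t,y)=\tau_y&\text{ for }0\leq t<T,\ y\in\{0,1\},
\end{array}\right.
\end{equation}
for a family of immersions $f$. The tangential velocity $\theta$ is not prescribed. The data $p_y\in\R^d$, $\tau_y\in\mathbb{S}^{d-1}$ and $f_0$ are assumed to satisfy
\begin{equation}\label{eq:data}
f_0(y)=p_y,\quad\partial_sf_0(y)=\tau_y\quad\text{for }y\in\{0,1\},\qquad\abs{p_1-p_0}<\ell\defeq\CalL(f_0).
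\end{equation}

For smooth data, Dall'Acqua, Lin and Pozzi \cite{DLP} proved long time existence and convergence along subsequences. Rupp and Spener \cite{RS} treated initial curves in the energy space and obtained convergence of the whole flow. The purpose of this article is to reprove their two main theorems.

\begin{thm}\label{thm:STE}
For every immersion $f_0\in W^{2,2}(I;\R^d)$ with \eqref{eq:data}, problem \eqref{eq:EF} has a solution in
\[
\X_T\defeq W^{1,2}(0,T;L^2(I;\R^d))\cap L^2(0,T;W^{4,2}(I;\R^d))
\]
for some $T>0$.
\end{thm}

\begin{thm}\label{thm:main}
For every immersion $f_0\in W^{2,2}(I;\R^d)$ with \eqref{eq:data}, problem \eqref{eq:EF} has a solution $f\in C^\infty((0,\infty)\times I;\R^d)$ which belongs to $\X_T$ for all $T>0$ and has the following properties.
\begin{enumerate}[(i)]
\item As $t\to0$, $f(t)$ tends to $f_0$ in $W^{2,2}(I;\R^d)$.
\item As $t\to\infty$, the constant speed reparametrization of $f(t)$ tends smoothly to a constrained clamped elastica $f_\infty$. That is, $f_\infty$ satisfies the boundary conditions in \eqref{eq:EF} and $\nabla\CalE(f_\infty)=\lambda\vKap$ for some $\lambda\in\R$.
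\end{enumerate}
\end{thm}

The proof in \cite{RS} has four parts. Short time existence uses $L^p$-theory for parabolic systems and contraction estimates based on mixed derivative and trace embeddings. Smoothing uses Angenent's parameter trick, an $L^p$-bootstrap and Schauder theory. Long time existence and compactness come from the curvature estimates of all orders in \cite{DLP}. Convergence uses normal graphs and the {\L}ojasiewicz--Simon inequality on Banach submanifolds from \cite{Rupp}. Apart from the parameter trick, we need none of these tools. This is due to three observations.

First, the flow of unit speed curves extends to an equation $\partial_tu+A(u)u=0$ on an open set of $W^{2,2}$-curves, where $A(u)\colon W^{4,2}\to L^2$ is linear and depends smoothly on $u\in W^{2,2}$. For unit speed $u$, the operator $A(u)-\partial_x^4$ is compact. We choose the extension so that a one-line energy estimate shows that unit speed is preserved. The only linear problem to be solved is then the clamped biharmonic heat equation in $L^2$, and the contraction estimate is a single inequality.

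Second, the $W^{4,2}$-norm of a unit speed curve of bounded energy grows at most \emph{linearly} with the $L^2$-norm of its normal velocity. The energy identity therefore bounds the $\X_T$-norm of the solution, which gives long time existence. No higher order estimate is needed, even for smooth convergence.

Third, both the length constraint and the invariance under reparametrization can be absorbed into one polynomial $\CalJ$ on an affine Hilbert space. Its Hessian at unit speed curves is a compact perturbation of the identity, so the gradient inequality reduces at once to finite dimensions.

Besides basic functional analysis and Sobolev embeddings on an interval, we use the following facts without proof: the embedding $\X_T\hookrightarrow C([0,T];W^{2,2})$ \cite[Chapter 1, Theorem 3.1]{LM}, the smooth and analytic implicit function theorems \cite[\S15]{Deimling}, and the {\L}ojasiewicz inequality in $\R^n$, stated in \eqref{eq:LojaFinite} below.

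Several ideas are borrowed. The space $\X_T$ and the use of the parameter trick \cite{Angenent} for this flow are from \cite{RS}, and \eqref{eq:speed} below is our version of \cite[Lemma 4.10]{RS}. The fixed point scheme is that of Cl\'ement and Li \cite{CL}. The test function in Lemma~\ref{lem:apriori} is the one from \cite[Lemma 4.3]{DLP}, multiplied by a cutoff. Lemma~\ref{lem:Simon} is Simon's reduction \cite{Simon}, see also \cite{Chill}. Tangential velocities that preserve constant speed are well known in numerical analysis \cite{HLS}. For closed curves, the constant speed parametrization was used in \cite{OW} to construct weak solutions and in \cite{OS} to prove a gradient inequality. The weight $\lambda-\frac32\abs{\vKap}^2$ in $\CalJ$ is the classical multiplier for inextensibility, cf.\ \cite{Singer}.

For other elastic flows, the method of higher order curvature estimates is developed in \cite{DKS,Lin}, and convergence is proved in \cite{DPS,MP,HSW}. The recent articles \cite{DS,BP}, on free boundaries and on networks, obtain long time existence from finitely many estimates. They start from data in $W^{4-4/p,p}$ with $p>5$ and still require a differential inequality beyond the energy identity.

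In Section~\ref{sec:STE} we set up the equation for unit speed curves and prove Theorem~\ref{thm:STE}. Section~\ref{sec:smooth} treats smoothing, and Section~\ref{sec:long} contains the proof of Theorem~\ref{thm:main}. In Appendix~\ref{app:unique}, which the main proofs do not use, we deduce that solutions in $\X_T$ are unique up to reparametrization. This was left open in \cite{RS}.

\section{Short time existence}\label{sec:STE}

After replacing $f(t,x)$ by $\ell^{-1}f(\ell^4t,x)$, we may assume that $\ell=1$. We write $H^k\defeq W^{k,2}(I;\R^d)$ and $\Y_T\defeq L^2(0,T;L^2)$. A prime stands for $\partial_x$, and $\norm{\cdot}$ is the norm of $L^2=L^2(I,\diff x)$. We work with the sets
\begin{align*}
\CalB&\defeq\{u\in H^2\mid u(y)=p_y,\ u'(y)=\tau_y\text{ for }y=0,1\},\\
\CalU&\defeq\{u\in\CalB\mid \min\nolimits_I\abs{u'}>0,\ \CalL(u)>\abs{p_1-p_0}\},\\
\CalM&\defeq\{u\in\CalB\mid\abs{u'}\equiv1\}.
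\end{align*}
Here $\CalB$ is a translate of $H^2_0$, the set $\CalU$ is open in $\CalB$, and $\CalM\subset\CalU$ is closed in $H^2$. No curve in $\CalU$ has constant unit tangent.

We also recall Ehrling's inequality. If $K$ is a compact linear operator from $H^4$ to a Banach space, then for every $\varepsilon>0$
\begin{equation}\label{eq:Ehrling}
\norm{Kv}\leq\varepsilon\norm{v}_{H^4}+C_\varepsilon\norm{v}\qquad\text{for all }v\in H^4.
\end{equation}
Otherwise there would be unit vectors $v_n\rightharpoonup0$ in $H^4$ with $\norm{Kv_n}>\varepsilon$.

\subsection{The Lagrange multiplier of a unit speed curve}

Let $u\in\CalM\cap H^4$. Differentiating $\abs{u'}^2=1$ gives
\begin{equation}\label{eq:unit}
\langle u',u''\rangle=0,\qquad\langle u',u'''\rangle=-\abs{u''}^2,\qquad\langle u',u''''\rangle+3\langle u'',u'''\rangle=0.
\end{equation}
Hence $\vKap=u''$, $\nabla_s\vKap=u'''+\abs{u''}^2u'$ and $\nabla_s^2\vKap=u''''+3\langle u'',u'''\rangle u'+\abs{u''}^2u''$. Thus $G(u)\defeq\nabla\CalE(u)-\lambda(u)\vKap$ is given by
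\begin{equation}\label{eq:G}
G(u)=u''''+\tfrac32\big(\abs{u''}^2u'\big)'-\lambda(u)u'',\qquad
\lambda(u)=\frac{\ip{u''''+\frac32(\abs{u''}^2u')'}{u''}}{\norm{u''}^2}.
\end{equation}
The field $G(u)$ is pointwise orthogonal to $u'$, and integration by parts shows that
\begin{equation}\label{eq:weak}
\ip{G(u)}{\psi}=\ip{u''}{\psi''}+\int_I\big(\lambda(u)-\tfrac32\abs{u''}^2\big)\langle u',\psi'\rangle\diff x\qquad\text{for }\psi\in H^2_0.
\end{equation}

\begin{lem}\label{lem:apriori}
For every $E>0$ there is $C$ such that all $u\in\CalM\cap H^4$ with $\CalE(u)\leq E$ satisfy
\[
\abs{\lambda(u)}+\norm{u}_{H^4}\leq C\big(1+\norm{G(u)}\big).
\]
\end{lem}

\begin{proof}
Since $\CalE(u)=\frac12\norm{u''}^2$, we have $\norm{u}_{H^2}\leq C$. Let $w(x)\defeq u(x)-p_0-x(p_1-p_0)$. Then $w$ vanishes on $\partial I$, $\abs{w'}\leq2$, and
\[
\ip{u'}{w'}=1-\abs{p_1-p_0}^2=\vcentcolon24\delta>0.
\]
Choose $\eta\in C_c^\infty((0,1);[0,1])$ with $\eta=1$ on $[\delta,1-\delta]$ and $\abs{\eta'}\leq2/\delta$, and let $\psi\defeq\eta w$. Then $\psi'-w'$ vanishes on $[\delta,1-\delta]$ and is bounded by $6$, so $\ip{u'}{\psi'}\geq12\delta$. As $\norm{\psi}_{H^2}\leq C$, the bound for $\lambda(u)$ follows from \eqref{eq:weak}. Next, \eqref{eq:G} and \eqref{eq:unit} give
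\[
\norm{u''''}\leq\norm{G(u)}+\big(\abs{\lambda(u)}+\tfrac92\norm{u'''}_\infty\big)\norm{u''}.
\]
The term with $\norm{u'''}_\infty$ is absorbed by \eqref{eq:Ehrling}, because $H^4\hookrightarrow C^3$ is compact.
\end{proof}

\subsection{A quasilinear equation that preserves unit speed}

For $u\in\CalU$ let $\xi\defeq u'/\abs{u'}\in H^1$, and define for $z\in L^2$
\[
\Pi_uz\defeq z-\langle z,\xi\rangle\xi-\frac{\ip{z}{\xi'}}{\norm{\xi'}^2}\,\xi'.
\]
This field is pointwise orthogonal to $\xi$ and $L^2$-orthogonal to $\xi'$. For $v\in H^4$ we set
\begin{align*}
N(u)v&\defeq\Pi_u\big(v''''-\tfrac32\langle\xi,v'''\rangle\xi'\big),\\
A(u)v&\defeq N(u)v+\Big(\langle u',v''''\rangle+3\langle u'',v'''\rangle+\int_0^x\langle N(u)v,\xi'\rangle\Big)\xi.
\end{align*}

\begin{lem}\label{lem:A}
The map $A$ is smooth from $\CalU$ to the space of bounded operators $H^4\to L^2$. For $u\in\CalM$ the operator $A(u)-\partial_x^4$ is compact, and for $u\in\CalM\cap H^4$ we have
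\begin{equation}\label{eq:AonM}
A(u)u=G(u)+u'\int_0^x\langle G(u),u''\rangle.
\end{equation}
\end{lem}

\begin{proof}
The maps $u\mapsto\xi\in H^1$ and $u\mapsto\norm{\xi'}^{-2}$ are smooth on $\CalU$. All other operations in the definition of $A$ are bounded and multilinear, since $u'$, $\xi$ and $v'''$ lie in $L^\infty$. For $u\in\CalM$ we have $\xi=u'$ and
\[
A(u)v-v''''=-\frac{\ip{v''''}{u''}}{\norm{u''}^2}\,u''-\tfrac32\Pi_u\big(\langle u',v'''\rangle u''\big)+3\langle u'',v'''\rangle u'+u'\int_0^x\langle N(u)v,u''\rangle.
\]
The first term has rank one. The next two factor through the compact embedding $H^4\hookrightarrow C^3$, and the last through the compact embedding $W^{1,1}\hookrightarrow L^2$. Finally, \eqref{eq:unit} gives $N(u)u=\Pi_u\nabla\CalE(u)=G(u)$, and then \eqref{eq:AonM}.
\end{proof}

We study the equation
\begin{equation}\label{eq:Q}
\partial_tu+A(u)u=0.
\end{equation}
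By a \emph{solution on $[0,T]$} we mean a function $u\in\X_T$ with $u(t)\in\CalU$ for all $t\in[0,T]$ which satisfies \eqref{eq:Q} for almost every $t$.

\begin{lem}\label{lem:invariant}
If $u$ is a solution of \eqref{eq:Q} on $[0,T]$ with $u(0)\in\CalM$, then $u(t)\in\CalM$ for all $t\in[0,T]$. In particular, $u$ solves \eqref{eq:EF} with initial curve $u(0)$.
\end{lem}

\begin{proof}
Let $\gamma\defeq\abs{u'}$ and $s(t,x)\defeq\int_0^x\gamma$. Any family of immersions $u\in\X_T$ with fixed endpoints satisfies
\begin{equation}\label{eq:st}
\partial_ts=\langle\partial_tu,\xi\rangle-\int_0^x\langle\partial_tu,\xi'\rangle,\qquad\frac{\diff}{\diff t}\CalL(u)=-\ip{\partial_tu}{\xi'}.
\end{equation}
For $u\in C^1([0,T];H^2)$ this follows from $\partial_t\gamma=\langle\partial_tu',\xi\rangle$ by integration by parts. The general case follows by mollifying in $t$, since the mollifications converge in $C([0,T];H^2)$ and their time derivatives converge in $\Y_T$.

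Now insert \eqref{eq:Q} into \eqref{eq:st}. As $\ip{N(u)u}{\xi'}=0$, the length stays equal to $1$. Since also $\gamma=1$ on $\partial I$, the function $\rho\defeq s-x$ vanishes on $\partial I$ together with $\rho'$. In the formula for $\partial_ts$ the two integrals cancel, and we are left with
\[
\partial_t\rho=-\langle u',u''''\rangle-3\langle u'',u'''\rangle=-\tfrac12(\gamma^2)'''=-(\gamma\rho'')''.
\]
Therefore $\frac{\diff}{\diff t}\norm{\rho}^2=-2\int_I\gamma\abs{\rho''}^2\diff x\leq0$. Since $\rho(0)=0$, we get $\rho\equiv0$, that is, $\gamma\equiv1$. The last claim follows from \eqref{eq:AonM}.
\end{proof}

\subsection{The linear problem}

The operator $\partial_x^4$ with domain $H^4\cap H^2_0$ is positive and self-adjoint in $L^2$, with compact inverse and form domain $H^2_0$. Subtract the cubic polynomial that lies in $\CalB$ and expand in eigenfunctions. This shows that for $a\in\CalB$ and $g\in\Y_T$ there is exactly one $u=S(a,g)\in\X_T$ with
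\[
\partial_tu+u''''=g,\qquad u(0)=a,\qquad u(t)\in\CalB\text{ for all }t,
\]
and that $S$ is affine and continuous. For $h\in\Y_T$, the difference $v=S(a,g+h)-S(a,g)$ satisfies
\[
\norm{v''(t)}^2+\int_0^t\big(\norm{\partial_tv}^2+\norm{v''''}^2\big)=\int_0^t\norm{h}^2,
\]
as one sees by squaring $\partial_tv+v''''=h$. Hence, with $C_0$ independent of $T$,
\begin{equation}\label{eq:maxreg}
\sup_{[0,T]}\norm{v}_{H^2}+\norm{v}_{L^2(0,T;H^4)}\leq C_0\norm{h}_{\Y_T}.
\end{equation}

\subsection{The fixed point argument}

The parameter $\mu$ in the next statement will be used for smoothing.

\begin{prop}\label{prop:local}
Let $a_0\in\CalM$.
\begin{enumerate}[(i)]
\item There are $T>0$, a neighborhood $W$ of $a_0$ in $\CalB$, $\delta\in(0,1)$ and a smooth map $U\colon W\times(1-\delta,1+\delta)\to\X_T$ such that $u=U(a,\mu)$ has values in $\CalU$ and satisfies
\begin{equation}\label{eq:Qmu}
\partial_tu+\mu A(u)u=0,\qquad u(0)=a.
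\end{equation}
\item Any two solutions of \eqref{eq:Q} starting at $a_0$ agree as long as both are defined.
\end{enumerate}
\end{prop}

\begin{proof}
The function $u=S(a,g)$ solves \eqref{eq:Qmu} if and only if $g$ is a fixed point of
\[
\Phi_{a,\mu}(g)\defeq u''''-\mu A(u)u.
\]
By Lemma~\ref{lem:A} and $\X_T\hookrightarrow C([0,T];H^2)$, the map $(g,a,\mu)\mapsto\Phi_{a,\mu}(g)\in\Y_T$ is smooth on the open set where $u([0,T])\subset\CalU$. We first consider $\Phi\defeq\Phi_{a_0,1}$.

Fix $R,C_1>0$ such that the closed ball of radius $R$ about $a_0$ in $\CalB$ lies in $\CalU$, and $A$ and $DA$ are bounded by $C_1$ on it. For $\bar u\defeq S(a_0,0)$ we have
\[
\omega(T)\defeq\sup_{[0,T]}\norm{\bar u-a_0}_{H^2}+\norm{\bar u}_{L^2(0,T;H^4)}\to0\qquad\text{as }T\to0.
\]
Let $r,T>0$ be so small that $\beta\defeq\omega(T)+C_0r\leq R$, and let $\norm{g}_{\Y_T}\leq r$. By \eqref{eq:maxreg}, $u=S(a_0,g)$ satisfies $\sup_{[0,T]}\norm{u-a_0}_{H^2}+\norm{u}_{L^2(0,T;H^4)}\leq\beta$. With $h$ and $v$ as in \eqref{eq:maxreg},
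\[
D\Phi(g)h=\big(\partial_x^4-A(a_0)\big)v+\big(A(a_0)-A(u)\big)v-\big(DA(u)[v]\big)u.
\]
We apply \eqref{eq:Ehrling} to the first term and the bound on $DA$ to the other two. This gives
\[
\norm{D\Phi(g)h}_{\Y_T}\leq\big(\varepsilon+C_\varepsilon\sqrt T+C_1\beta\big)C_0\norm{h}_{\Y_T}.
\]
Moreover, $\norm{\Phi(0)}_{\Y_T}\leq(1+C_1)\omega(T)$. Fix $\varepsilon$ and $r$ small. Then, for all sufficiently small $T$, we have $\norm{D\Phi}\leq\frac12$ on the closed ball of radius $r$ in $\Y_T$, and $\norm{\Phi(0)}_{\Y_T}\leq\frac r4$. So $\Phi$ has exactly one fixed point $g_0$ in this ball. It lies in the interior, and $\mathrm{Id}-D\Phi(g_0)$ is invertible. The implicit function theorem yields (i).

If $u$ is any solution starting at $a_0$, then $g=\partial_tu+u''''$ is a fixed point of $\Phi$, and $\norm{g}_{\Y_T}\leq r$ for small $T$. Hence two such solutions agree for a short time. By Lemma~\ref{lem:invariant} they stay in $\CalM$, so the argument can be repeated at the last time up to which they agree. This proves (ii).
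\end{proof}

\subsection{Return to the given parametrization}

The function $\varphi_0(x)\defeq\int_0^x\abs{f_0'}$ is a $C^1$-diffeomorphism of $I$ of class $W^{2,2}$, and $u_0\defeq f_0\circ\varphi_0^{-1}\in\CalM$. Since $\varphi_0(x)-x$ vanishes on $\partial I$, it has an expansion $\sum_{k\geq1}c_k\sin(k\pi x)$ with $\sum k^4c_k^2<\infty$. Put
\begin{equation}\label{eq:phi}
\varphi(t,x)\defeq x+\sum_{k\geq1}c_k\exp\Big(-k^4\frac{\varepsilon t}{\varepsilon+t}\Big)\sin(k\pi x).
\end{equation}
As $\sum k\abs{c_k}<\infty$, we can fix $\varepsilon>0$ so small that $\varphi'\geq\frac12\min_I\varphi_0'$ on $[0,\infty)\times I$. Then each $\varphi(t)$ is a diffeomorphism of $I$ fixing the endpoints, $\varphi(0)=\varphi_0$, and $\varphi$ is smooth for $t>0$. Termwise integration shows that $\varphi(t)$ is bounded in $W^{2,2}$ and that $\varphi$ lies in the scalar version of $\X_T$ for every $T$.

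\begin{lem}\label{lem:back}
If $u$ is a solution of \eqref{eq:Q} on $[0,T]$ with $u(0)=u_0$, then $f(t,x)\defeq u(t,\varphi(t,x))$ lies in $\X_T$, solves \eqref{eq:EF}, and satisfies $f(t)\to f_0$ in $H^2$ as $t\to0$.
\end{lem}

\begin{proof}
By the chain rule, with the derivatives of $u$ evaluated at $(t,\varphi)$,
\begin{align*}
\partial_tf&=\partial_tu+u'\,\partial_t\varphi,\\
f''''&=u''''\varphi'^4+6u'''\varphi'^2\varphi''+u''\big(3\varphi''^2+4\varphi'\varphi'''\big)+u'\varphi''''.
\end{align*}
The functions $u(t)$ and $\varphi(t)$ are bounded in $H^2$, and $\varphi'$ is bounded above and below by positive constants. We estimate $u'''$, $\varphi'''$ and $\varphi''^2$ in $L^\infty$, using $\norm{\varphi''}_\infty^2\leq C\norm{\varphi''}\norm{\varphi''}_{H^1}$ for the last. This gives $\norm{f''''}\leq C(\norm{u}_{H^4}+\norm{\varphi}_{H^4})$, so $f\in\X_T\subset C([0,T];H^2)$. Clearly $f(0)=f_0$. The reparametrization changes only the tangential velocity, so $f$ solves \eqref{eq:EF} by Lemma~\ref{lem:invariant}.
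\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:STE}]
Apply Proposition~\ref{prop:local} with $a_0=u_0$, and then Lemma~\ref{lem:back}.
\end{proof}

\section{Parabolic smoothing}\label{sec:smooth}

The parameter trick gives all time derivatives of the solution. After that, \eqref{eq:Q} is an ordinary differential equation in $x$, from which we read off the spatial derivatives.

\begin{prop}\label{prop:smooth}
In the setting of Proposition~\ref{prop:local}, let $u_a\defeq U(a,1)$. For $0<t_1<t_2<T$ and all $k,m\in\N$, the map $a\mapsto u_a$ is continuous from $W\cap\CalM$ to $C^k([t_1,t_2];H^m)$. In particular, $u_a$ is smooth on $(0,T)\times I$ for $a\in W\cap\CalM$.
\end{prop}

\begin{proof}
Let $a\in W\cap\CalM$. The function $t\mapsto U(a,\mu)(t/\mu)$ solves \eqref{eq:Q} and starts at $a$. By uniqueness, $U(a,\mu)(t)=u_a(\mu t)$ for $0\leq t\leq\min\{T,T/\mu\}$. Differentiating $k$ times at $\mu=1$, in the sense of distributions on $(0,T)$, we find
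\[
t^k\partial_t^ku_a=\partial_\mu^kU(a,1).
\]
The right hand side lies in $L^2(0,T;H^4)$ and depends continuously on $a$. Since $k$ is arbitrary, the Sobolev embedding in $t$ proves the claim for $m\leq4$.

Suppose that the claim holds for some $m\geq4$ and all $k$. By \eqref{eq:G} and \eqref{eq:AonM}, we have $u_a''''=-\partial_tu_a+F(u_a)$, where
\[
F(u)\defeq-\tfrac32\big(\abs{u''}^2u'\big)'+\lambda(u)u''-u'\int_0^x\langle G(u),u''\rangle.
\]
With $\lambda$ and $G$ given by the formulas \eqref{eq:G}, the map $F$ is smooth from $\{u\in H^m\mid\norm{u''}>0\}$ to $H^{m-3}$. Hence $a\mapsto u_a''''$ is continuous into $C^k([t_1,t_2];H^{m-3})$ for all $k$. This proves the claim for $m+1$.
\end{proof}

\section{Long time behavior and the proof of Theorem~\ref{thm:main}}\label{sec:long}

\subsection{Long time existence}

\begin{thm}\label{thm:LTE}
There is a function $u\colon[0,\infty)\to\CalM$ with $u(0)=u_0$ which solves \eqref{eq:Q} on every interval $[0,T]$. It is smooth on $(0,\infty)\times I$, and for $t>0$ it satisfies
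\begin{align}
\frac{\diff}{\diff t}\CalE(u)&=-\norm{G(u)}^2,\label{eq:energy}\\
\norm{\partial_tu}&\leq\big(1+\sqrt{2\CalE(u_0)}\big)\norm{G(u)}.\label{eq:speed}
\end{align}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:local} and Lemma~\ref{lem:invariant}, there is a maximal solution $u\colon[0,T_*)\to\CalM$. It is smooth near each $t_0\in(0,T_*)$. To see this, apply Proposition~\ref{prop:smooth} with $a_0=u(t_0)$ and $a=u(t)$ for some $t$ slightly smaller than $t_0$, and use uniqueness.

For $t>0$ we have $\partial_tu\in H^2_0$ and $\langle u',\partial_tu'\rangle=0$. So \eqref{eq:weak} and \eqref{eq:AonM} give
\[
\frac{\diff}{\diff t}\CalE(u)=\ip{u''}{\partial_tu''}=\ip{G(u)}{\partial_tu}=-\norm{G(u)}^2.
\]
In particular, $\norm{u''}^2\leq2\CalE(u_0)$, and \eqref{eq:speed} follows from \eqref{eq:AonM}.

Suppose that $T_*<\infty$. Since $\int_0^{T_*}\norm{G(u)}^2\diff t\leq\CalE(u_0)$, Lemma~\ref{lem:apriori} and \eqref{eq:speed} show that $u\in\X_{T_*}$. Hence $u(t)$ converges in $H^2$ to a point of $\CalM$ as $t\to T_*$. The solution starting at this point extends $u$ beyond $T_*$, a contradiction.
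\end{proof}

\subsection{The gradient inequality}

The {\L}ojasiewicz inequality \cite{Loja} states the following. If $j$ is real analytic near $0\in\R^n$ and $j(0)=0$, $\nabla j(0)=0$, then there are $C>0$ and $\alpha\in(0,\frac12]$ with
\begin{equation}\label{eq:LojaFinite}
\abs{j(\zeta)}^{1-\alpha}\leq C\abs{\nabla j(\zeta)}\qquad\text{for all $\zeta$ near }0.
\end{equation}
We need its standard extension to Hilbert spaces and include the proof.

\begin{lem}\label{lem:Simon}
Let $\CalJ$ be real analytic near a point $\bar z$ of a Hilbert space, whose norm we denote by $\abs{\cdot}$. Assume that $\nabla\CalJ(\bar z)=0$ and that $\nabla^2\CalJ(\bar z)-\mathrm{Id}$ is compact. Then there are $C>0$ and $\alpha\in(0,\frac12]$ such that $\abs{\CalJ(z)-\CalJ(\bar z)}^{1-\alpha}\leq C\abs{\nabla\CalJ(z)}$ for all $z$ near $\bar z$.
\end{lem}

\begin{proof}
We may assume that $\bar z=0$ and $\CalJ(0)=0$. Let $P$ be the orthogonal projection onto the finite-dimensional kernel $Z$ of $\nabla^2\CalJ(0)$. The operator $\nabla^2\CalJ(0)+P$ is injective by symmetry, hence invertible by the Fredholm alternative. So $\nabla\CalJ+P$ has an analytic inverse $\Psi$ near $0$. Let $j\defeq\CalJ\circ\Psi|_Z$.

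For $z$ near $0$ put $z_*\defeq\Psi(Pz)$. Since $z=\Psi(\nabla\CalJ(z)+Pz)$, we have $\abs{z-z_*}\leq C\abs{\nabla\CalJ(z)}$. As $\nabla\CalJ$ is Lipschitz near $0$, it follows that $\abs{\nabla\CalJ}\leq C\abs{\nabla\CalJ(z)}$ on the segment from $z$ to $z_*$. Therefore
\[
\abs{\CalJ(z)-j(Pz)}\leq C\abs{\nabla\CalJ(z)}^2,\qquad\abs{\nabla j(Pz)}\leq C\abs{\nabla\CalJ(z_*)}\leq C\abs{\nabla\CalJ(z)}.
\]
The claim follows from \eqref{eq:LojaFinite}, because $2(1-\alpha)\geq1$.
\end{proof}

The following inequality requires only that the energy is close to a given level. This spares us the usual argument that the flow stays near one critical point.

\begin{thm}\label{thm:Loja}
For every $e\geq0$ there are $C,\sigma>0$ and $\alpha\in(0,\frac12]$ such that
\[
\abs{\CalE(u)-e}^{1-\alpha}\leq C\norm{G(u)}\qquad\text{for all }u\in\CalM\cap H^4\text{ with }\abs{\CalE(u)-e}\leq\sigma.
\]
\end{thm}

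\begin{proof}
We regard $\CalB\times\R$ as an affine Hilbert space, with squared norm $\norm{\psi''}^2+\nu^2$ for $(\psi,\nu)\in H^2_0\times\R$. On it we define the continuous polynomial
\[
\CalJ(u,\lambda)\defeq\frac12\int_I\abs{u''}^2\diff x+\frac12\int_I\big(\lambda-\tfrac32\abs{u''}^2\big)\big(\abs{u'}^2-1\big)\diff x.
\]
Let $u\in\CalM$. Then $\abs{u'}^2-1$ vanishes, so $\CalJ(u,\lambda)=\CalE(u)$. If in addition $u\in H^4$, then \eqref{eq:weak} says that $D\CalJ(u,\lambda(u))(\psi,\nu)=\ip{G(u)}{\psi}$. Hence
\begin{equation}\label{eq:gradJ}
\abs{\nabla\CalJ(u,\lambda(u))}\leq C\norm{G(u)}.
\end{equation}
For any $u\in\CalM$ and $\lambda\in\R$, the second derivative of $\CalJ$ at $(u,\lambda)$ in the direction $(\psi,\nu)$ equals
\[
\norm{\psi''}^2+2\int_I\big(\nu-3\langle u'',\psi''\rangle\big)\langle u',\psi'\rangle\diff x+\int_I\big(\lambda-\tfrac32\abs{u''}^2\big)\abs{\psi'}^2\diff x.
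\]
Since $H^2\hookrightarrow C^1$ is compact, this differs from $\norm{\psi''}^2+\nu^2$ by a weakly sequentially continuous quadratic form. Thus $\nabla^2\CalJ(u,\lambda)-\mathrm{Id}$ is compact.

Suppose now that the theorem fails. Then for each $n\geq2$ there is $u_n\in\CalM\cap H^4$ with
\[
\abs{\CalE(u_n)-e}\leq\tfrac1n,\qquad n\norm{G(u_n)}<\abs{\CalE(u_n)-e}^{1-1/n}.
\]
In particular, $\norm{G(u_n)}\to0$. By Lemma~\ref{lem:apriori}, a subsequence of $(u_n,\lambda(u_n))$ converges in $H^2\times\R$ to some $\bar z\in\CalM\times\R$. We have $\CalJ(\bar z)=e$, and $\nabla\CalJ(\bar z)=0$ by \eqref{eq:gradJ}. Lemma~\ref{lem:Simon} and \eqref{eq:gradJ} now give, for large $n$ in the subsequence,
\[
n\norm{G(u_n)}<\abs{\CalE(u_n)-e}^{1-1/n}\leq\abs{\CalE(u_n)-e}^{1-\alpha}\leq C\norm{G(u_n)}.
\]
This is impossible for $n\geq C$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
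Let $u$ be as in Theorem~\ref{thm:LTE}, let $\varphi$ be as in \eqref{eq:phi}, and set $f(t,x)\defeq u(t,\varphi(t,x))$. Then $f$ is smooth for $t>0$. By Lemma~\ref{lem:back}, it solves \eqref{eq:EF}, lies in every $\X_T$ and satisfies (i). Its constant speed reparametrization is $u$, so it remains to show that $u(t)$ converges smoothly to an elastica.

\emph{Convergence in $L^2$.} By \eqref{eq:energy}, $\CalE(u(t))$ decreases to a limit $e$. If this value is reached in finite time, then $G(u)=0$ from that time on. Otherwise, Theorem~\ref{thm:Loja} gives for large $t$
\[
-\frac{\diff}{\diff t}\big(\CalE(u)-e\big)^\alpha=\alpha\big(\CalE(u)-e\big)^{\alpha-1}\norm{G(u)}^2\geq\frac{\alpha}{C}\norm{G(u)}.
\]
In both cases $\int_0^\infty\norm{G(u)}\diff t<\infty$. By \eqref{eq:speed}, $u(t)$ converges in $L^2$ to some $f_\infty$. Since the energy is bounded, it also converges weakly in $H^2$.

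\emph{Convergence in $H^2$.} Choose $t_n\to\infty$ with $\norm{G(u(t_n))}\to0$. By Lemma~\ref{lem:apriori}, the sequence $u(t_n)$ is bounded in $H^4$, so it tends to $f_\infty$ in $H^2$. Hence $f_\infty\in\CalM$ and $\CalE(f_\infty)=e$. This means that $\norm{u''(t)}\to\norm{f_\infty''}$ as $t\to\infty$, so the weak convergence of $u(t)$ in $H^2$ is strong.

\emph{Smooth convergence.} Apply Proposition~\ref{prop:smooth} with $a_0=f_\infty$, and fix $t_0\in(0,T)$. For large $t$ we have $u(t)\in W\cap\CalM$, and by uniqueness
\[
u(t+t_0)=U(u(t),1)(t_0)\to U(f_\infty,1)(t_0)\qquad\text{in every $H^m$ as }t\to\infty.
\]
This limit must be $f_\infty$. So $f_\infty$ is smooth and $u(t)\to f_\infty$ smoothly. Finally, $G(f_\infty)=\lim_nG(u(t_n))=0$, which is the elastica equation with $\lambda=\lambda(f_\infty)$.
\end{proof}

\appendix

\section{Uniqueness up to reparametrization}\label{app:unique}

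\begin{prop}
Assume \eqref{eq:data} with $\ell=1$. Let $f\in\X_T$ be a solution of \eqref{eq:EF} such that $f(t)$ is immersed for all $t\in[0,T]$. Then the constant speed reparametrization $v$ of $f$ coincides on $[0,T]$ with the solution $u$ from Theorem~\ref{thm:LTE}.
\end{prop}

\begin{proof}
Let $\xi=\partial_sf$ and $s=\int_0^x\abs{f'}$. By \eqref{eq:st}, applied to $f$, and by \eqref{eq:lambda}, we have $\CalL(f)\equiv1$. So $f(t,x)=v(t,s(t,x))$ with $v(t)\in\CalM$ and $v(0)=u_0$. From $\abs{\partial_s^4f}\leq C(\abs{f''''}+\abs{f''}\abs{f'''}+\abs{f''}^3)$ we get $\norm{v}_{H^4}\leq C\norm{f}_{H^4}$, as in Lemma~\ref{lem:back}.

For a family of immersions of class $C^1([0,T];H^2)$ with length $\CalL=\CalL(t)$, differentiating $f=v(t,s/\CalL)$ gives
\[
(\partial_tv)(t,s/\CalL)=\partial_tf-\Big(\partial_ts-\frac{s}{\CalL}\frac{\diff\CalL}{\diff t}\Big)\xi.
\]
We apply this to the mollifications of $f$ in $t$ and insert \eqref{eq:st}. The right hand sides converge in $\Y_T$, and the diffeomorphisms $s/\CalL$ converge in $C([0,T];C^1)$. In the limit we obtain $\partial_tv\in\Y_T$ and
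\[
(\partial_tv)(t,s)=\partial_tf-\langle\partial_tf,\xi\rangle\xi+\xi\int_0^x\langle\partial_tf,\xi'\rangle.
\]
By \eqref{eq:EF}, the normal part of $\partial_tf$ is $-G(v)\circ s$. Changing variables in the integral and using \eqref{eq:AonM}, we see that $v\in\X_T$ solves \eqref{eq:Q}. Proposition~\ref{prop:local}~(ii) gives $v=u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{BP} L.~Benatti and A.~Pluda. One thousand and one higher-order geometric flows of networks. arXiv:2607.13894, 2026.

\bibitem{Chill} R.~Chill. On the {\L}ojasiewicz--Simon gradient inequality. \emph{J. Funct. Anal.}, 201:572--601, 2003.

\bibitem{CL} P.~Cl\'ement and S.~Li. Abstract parabolic quasilinear equations and application to a groundwater flow problem. \emph{Adv. Math. Sci. Appl.}, 3:17--32, 1993/94.

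\bibitem{DLP} A.~Dall'Acqua, C.-C. Lin, and P.~Pozzi. A gradient flow for open elastic curves with fixed length and clamped ends. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 17:1031--1066, 2017.

\bibitem{DPS} A.~Dall'Acqua, P.~Pozzi, and A.~Spener. The {\L}ojasiewicz--Simon gradient inequality for open elastic curves. \emph{J. Differential Equations}, 261:2168--2209, 2016.

\bibitem{DS} A.~Dall'Acqua and M.~Schlierf. The length-preserving elastic flow with free boundary on hypersurfaces in $\R^n$. arXiv:2503.13219, 2025.

\bibitem{Deimling} K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{DKS} G.~Dziuk, E.~Kuwert, and R.~Sch\"atzle. Evolution of elastic curves in $\R^n$: existence and computation. \emph{SIAM J. Math. Anal.}, 33:1228--1245, 2002.

\bibitem{HSW} F.~Hauser, C.~Scharrer, and A.~West. Existence and convergence of the area-constrained elastic flow. arXiv:2606.30301, 2026.

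\bibitem{HLS} T.~Y. Hou, J.~S. Lowengrub, and M.~J. Shelley. Removing the stiffness from interfacial flows with surface tension. \emph{J. Comput. Phys.}, 114:312--338, 1994.

\bibitem{Lin} C.-C. Lin. $L^2$-flow of elastic curves with clamped boundary conditions. \emph{J. Differential Equations}, 252:6414--6428, 2012.

\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{Loja} S.~{\L}ojasiewicz. \emph{Ensembles semi-analytiques}. Lecture notes, IH\'ES, 1965.

\bibitem{MP} C.~Mantegazza and M.~Pozzetta. The {\L}ojasiewicz--Simon inequality for the elastic flow. arXiv:2007.16093, 2020.

\bibitem{OS} S.~Okabe and P.~Schrader. Convergence of Sobolev gradient trajectories to elastica. arXiv:2107.06504, 2021.

\bibitem{OW} S.~Okabe and G.~Wheeler. The $p$-elastic flow for planar closed curves with constant parametrization. arXiv:2104.03570, 2021.

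\bibitem{Rupp} F.~Rupp. On the {\L}ojasiewicz--Simon gradient inequality on submanifolds. \emph{J. Funct. Anal.}, 279:108708, 2020.

\bibitem{RS} F.~Rupp and A.~Spener. Existence and convergence of the length-preserving elastic flow of clamped curves. \emph{J. Evol. Equ.}, 24, 2024. arXiv:2009.06991.

\bibitem{Simon} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math. (2)}, 118:525--571, 1983.

\bibitem{Singer} D.~A. Singer. Lectures on elastic curves and rods. \emph{AIP Conf. Proc.}, 1002:3--32, 2008.

\end{thebibliography}

\end{document}
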